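\documentclass[11pt,oneside]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\tr}{tr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\BE}{\mathbb E}
\newcommand{\BF}{\mathbb F}
\newcommand{\BG}{\mathbb G}
\newcommand{\BL}{\mathbb L}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
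\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\bs}{\mathbf s}
\newcommand{\bw}{\mathbf w}
\newcommand{\oX}{\overline X}

\title{The Tate Conjecture for Unitary Deligne--Lusztig Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we prove the Tate conjecture in every codimension for the smooth projective Deligne--Lusztig varieties of finite unitary groups, and for their products. We first show that certain quotients of products of such varieties have mixed Tate motives. We then use the Hermitian hypersurface of a tensor product to pass from $U_n$ to smaller unitary groups, and in this way we determine the Chow motives. Finally, we give generators for the groups of $1$-cycles. The results apply to the Bruhat--Tits strata of unramified unitary Rapoport--Zink spaces of maximal parahoric level.
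\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Ta}, Tate conjectured that the Frobenius-invariant cohomology classes of a smooth projective variety over a finite field are spanned by algebraic cycles. One of his first examples was the Hermitian hypersurface $\sum z_i^{q+1}=0$ (see also \cite{HM}, \cite{SK}). It is the simplest of the Deligne--Lusztig varieties of a unitary group. Others occur as the Bruhat--Tits strata in the supersingular loci of unitary Shimura varieties (\cite{VW}, \cite{Cho}). At hyperspecial level, Li and Zhang proved the Tate conjecture for these strata as a step toward the Kudla--Rapoport conjecture (\cite[Section 5.3]{LZ}). At maximal parahoric level, Cho, He and Zhang reduced the Kudla--Rapoport conjecture to a Tate conjecture for $1$-cycles on the strata, which they left open in general (\cite{CHZ}). Luo later proved the former by a global method (\cite{Luo}). We also mention the work of Rodier on Deligne--Lusztig surfaces (\cite{Ro}), of Orlik on the split group $\GL_n$ (\cite{Or}), and of Cheng on Fano schemes of Hermitian hypersurfaces (\cite{Che}).

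In this paper, we treat all smooth projective Deligne--Lusztig varieties of unitary groups, with no restriction on the codimension or on $q$.

Let us state the results precisely. Let $q$ be a power of a prime $p$, and let $k=\overline{\BF}_q$. Let $F$ be the Frobenius of $G=\GL_n$ whose group of fixed points is the finite unitary group $U_n$, and let $\CB$ be the flag variety. For a sequence $\bs=(s_1,\dots,s_r)$ of simple reflections, we have the smooth projective variety of dimension $r$
\begin{equation*}
\oX(\bs)=\{(x_0,\dots,x_r)\in\CB^{r+1}\mid \pos(x_{i-1},x_i)\in\{1,s_i\},\ x_r=F(x_0)\}
\end{equation*}
of \cite[Section 9]{DL}. For a parabolic subgroup $H\subset G$ and a closed $G$-stable subset $R\subset G/H\times G/F(H)$, we call
\begin{equation*}
\{x\in G/H\mid (x,F(x))\in R\}
\end{equation*}
a \emph{closed unitary Deligne--Lusztig variety}. The strata of \cite{VW} and \cite{Cho} are smooth examples. So is the variety of linear subspaces of any fixed dimension in a Hermitian hypersurface.

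Let $E$ be a supersingular elliptic curve over $k$. We write $M_1(E)$ for the odd part of its motive and $\BL$ for the Lefschetz motive.

\begin{theorem}[Section \ref{subsection5.1}]\label{main}
Let $Z$ be a finite product of varieties, each of which is either some $\oX(\bs)$ or a smooth closed unitary Deligne--Lusztig variety. Let $b_j$ be the Betti numbers of $Z$. Then the following statements hold.
\begin{enumerate}
\item The Chow motive of $Z$ with rational coefficients is
\begin{equation*}
\bigoplus_i(\BL^i)^{\oplus b_{2i}}\ \oplus\ \bigoplus_i(M_1(E)\otimes\BL^i)^{\oplus b_{2i+1}/2}.
\end{equation*}
\item For all $i$ and all primes $\ell\neq p$, the cycle class map
\begin{equation*}
\CH^i(Z)\otimes\BQ_\ell\longrightarrow H^{2i}(Z,\BQ_\ell(i))
\end{equation*}
is bijective. In particular, the Tate conjecture holds for every model of $Z$ over a finite field, and rational and numerical equivalence agree on $Z$ up to torsion.
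\end{enumerate}
\end{theorem}

For $1$-cycles we can name generators. If $s$ is a simple reflection, the components of the curve $\oX(s)\subset\CB$ are projective lines when $s$ commutes with $F(s)$, and Hermitian curves otherwise.

\begin{theorem}[Section \ref{subsection5.2}]\label{curves}
Let $Z\subset G/H$ be a closed unitary Deligne--Lusztig variety. Then $\CH_1(Z)\otimes\BQ$ is spanned by the images of the components of those curves $\oX(s)$ which map into $Z$.
\end{theorem}

Let us explain the proof of Theorem \ref{main}. The components of Deligne--Lusztig subvarieties only generate principal series representations of $U_n$. For large $n$, other unipotent representations also occur in even degree, so these cycles do not suffice. We argue instead by induction on $n$. Let $Y_{n,m}$ be the Hermitian hypersurface in $\BP(k^n\otimes k^m)$, with its action of $U_n\times U_m$. Let $X$ and $X'$ be varieties $\oX(\bs)$ for $U_n$ and $U_m$. We prove that
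\begin{equation*}
(X\times X'\times Y_{n,m})/(U_n\times U_m)
\end{equation*}
has a mixed Tate motive (Proposition \ref{quotient}). We also prove that every unipotent representation $\rho$ of $U_n$ is paired in $H^*(Y_{n,m})$ with a unipotent representation of $U_m$, for some $m<n$ (Proposition \ref{link}). The motives of $X'$ and $Y_{n,m}$ then determine the $\rho$-part of the motive of $X$.

Several ingredients are adapted from earlier work. The primitive cohomology of $Y_{n,m}$ is a part of the Weil representation (\cite{HM}), so Proposition \ref{link} is a statement about the Howe correspondence. For odd $q$, much more is known about this correspondence (\cite{Sr}, \cite{AM}, \cite{AMR}); see \cite{MQYZ} for a geometric study of its Hecke bimodules. We give a direct proof for all $q$, by a Shintani descent computation in the manner of Asai \cite{As}. The stratifications in Section \ref{section3} follow the proof of the orthogonality relations in \cite{DL} and the decomposition of Deodhar \cite{De}. We make no claim about groups of other types.

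\subsection*{Notation}
\begin{enumerate}
\item A variety is a reduced quasi-projective $k$-scheme, possibly reducible. Algebraic groups are smooth and affine.
\item We put $\Lambda=\overline{\BQ}$ and fix an embedding $\Lambda\subset\overline{\BQ}_\ell$. Cohomology has coefficients in $\overline{\BQ}_\ell$ unless we indicate otherwise. Traces on cohomology are alternating sums over the degree.
\item We write $\rho^\vee$ for the dual of a representation $\rho$, and $B_z$ for the stabilizer of a point $z$ in a group $B$.
\end{enumerate}

\section{Supersingular motives}

\subsection{Tate motives and supersingular motives}
In this subsection, we introduce two categories of motives. Let $\DM$ be Voevodsky's category of geometric motives over $k$ with coefficients in $\Lambda$, and put $\BL=\Lambda(1)[2]$. We use the following standard facts (\cite{Vo}, and \cite{Ke} in characteristic $p$).

Each variety $Z$ has a motive with compact support $M^c(Z)$. These motives satisfy the K\"unneth formula and fit into localization triangles. If $Z'\to Z$ is an affine bundle of rank $d$, then $M^c(Z')\simeq M^c(Z)\otimes\BL^d$. All of this is compatible with taking invariants under a finite group $\Gamma$, and $M^c(Z)^\Gamma=M^c(Z/\Gamma)$ for a free action.

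Chow motives form a full subcategory which generates $\DM$ as a thick subcategory. If $X$ and $X'$ are smooth and projective, then $M^c(X)$ is the Chow motive $M(X)$, and
\begin{equation*}
\Hom(M(X),M(X')\otimes\BL^j[i])=\CH^{\dim X'+j}(X\times X',-i)\otimes\Lambda .
\end{equation*}
This group is zero for $i>0$. For fixed $i$, it is also zero when $j$ is large. Hence, for every object $M$ of $\DM$,
\begin{equation}\label{nilpotent}
\Hom(M,M\otimes\BL^j)=0\qquad\text{for }j\gg0.
\end{equation}

We have $M(E)=\Lambda\oplus M_1(E)\oplus\BL$. The algebra $\End(M_1(E))=\End(E)\otimes\Lambda$ is the algebra of $2\times2$ matrices over $\Lambda$. Therefore $M_1(E)=\BE\oplus\BE$ for a Chow motive $\BE$ with one-dimensional cohomology.

\begin{definition}\leavevmode
\begin{enumerate}
\item Let $\CT\subset\DM$ be the thick subcategory generated by the $\BL^j$, $j\in\BZ$. We say that a variety $Z$ is \emph{mixed Tate} if $M^c(Z)\in\CT$.
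\item Let $\CS\subset\DM$ be the thick subcategory generated by the $\BL^j$ and the $\BE\otimes\BL^j$, $j\in\BZ$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{pure}\leavevmode
\begin{enumerate}
\item We have $\BE\otimes\BE\simeq\BL$. Thus $\BE$ is invertible, and $\CS$ is closed under tensor products.
\item The group $\Hom(\BE^{\otimes a},\BE^{\otimes b})$ is $\Lambda$ if $a=b$, and is zero otherwise.
\item Every Chow motive in $\CS$ is a finite direct sum of motives $\BE^{\otimes a}$, $a\in\BZ$.
\end{enumerate}
\end{lemma}
\begin{proof}
Poincar\'e duality for $E$ gives $\BE^\vee\otimes\BL\simeq\BE$. The rank of $\BE$ is $-1$, so $\Lambda$ is a direct summand of $\BE\otimes\BE^\vee$. The complement has no cohomology and is finite-dimensional in the sense of Kimura. Hence it is zero (\cite[Section 7]{Ki}), and (1) follows.

Since $E(k)$ is a torsion group, all Chow groups of $M_1(E)$ vanish. Together with (1), this gives (2).

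By (2), the finite direct sums in (3) form an idempotent complete additive category $\mathcal A$. There are no morphisms $A\to A'[i]$ between its objects for $i>0$. By \cite[Theorem 4.3.2 and Section 5.2]{Bo}, $\CS$ has a bounded weight structure with heart $\mathcal A$. A Chow motive $M\in\CS$ satisfies $\Hom(M,A[i])=\Hom(A,M[i])=0$ for all $A\in\mathcal A$ and $i>0$. So it lies in the heart.
\end{proof}

\subsection{Torsors and Hermitian hypersurfaces}
In this subsection, we prove two lemmas. The first lets us pass freely between a variety and a torsor over it.

\begin{lemma}\label{torsor}
Let $\CC$ be $\CT$ or $\CS$. Let $Z'\to Z$ be a torsor under a connected solvable group $S$. Suppose that a finite group $\Gamma$ acts compatibly on $Z'$ and $Z$, commuting with $S$. Then $M^c(Z')^\Gamma\in\CC$ if and only if $M^c(Z)^\Gamma\in\CC$.
\end{lemma}
\begin{proof}
By filtering $S$, we may assume that $S=\BG_a$ or $S=\BG_m$. Put $M=M^c(Z)^\Gamma$. In the first case, $M^c(Z')^\Gamma=M\otimes\BL$.

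In the second case, $Z'$ is the complement of the zero section in a line bundle over $Z$. So $M^c(Z')^\Gamma$ is the cone of a morphism $c:M\to M\otimes\BL$. This proves one implication. Conversely, suppose that the cone of $c$ lies in $\CC$. Then so does the cone of each iterate $c^j:M\to M\otimes\BL^j$. By \eqref{nilpotent}, $c^j=0$ for large $j$, and then $M[1]$ is a direct summand of this cone.
\end{proof}

The second lemma is a form of the inductive structure of Shioda and Katsura \cite{SK}.

\begin{lemma}\label{hermitian}
Let $Y_N\subset\BP^{N-1}$ be the hypersurface $\sum_{i=1}^Nz_i^{q+1}=0$. Then $M(Y_N)\in\CS$.
\end{lemma}
\begin{proof}
Let $A_N(c)$ be the affine variety $\sum_{i=1}^Nz_i^{q+1}=c$. We show by induction on $N$ that the motives $M^c$ of $Y_N$, $A_N(0)$ and $A_N(1)$ lie in $\CS$. This is clear for $N=1$.

The variety $Y_N$ is stratified by $Y_{N-1}$ and $A_{N-1}(-1)\simeq A_{N-1}(1)$. Next, $A_N(0)\setminus\{0\}$ is a $\BG_m$-torsor over $Y_N$. Finally, the locus $z_N^{q+1}=1$ in $A_N(1)$ consists of $q+1$ copies of $A_{N-1}(0)$. Its complement is the quotient of
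\begin{equation*}
A_{N-1}(1)\times C,\qquad C=\{(u,z_N)\mid u^{q+1}+z_N^{q+1}=1,\ u\neq0\},
\end{equation*}
by a free action of $\mu_{q+1}$, through the map $(z',u,z_N)\mapsto(uz',z_N)$. The curve $C$ is open in the Hermitian curve, whose Jacobian is isogenous to a power of $E$. Hence $M^c(C)\in\CS$, and the induction is complete.
\end{proof}

\section{Deligne--Lusztig varieties and their quotients}\label{section3}

\subsection{Deligne--Lusztig varieties}
In this subsection, we fix our conventions. Let $J_n$ be the antidiagonal permutation matrix, and define
\begin{equation*}
F(g)=J_n\,{}^t(g^{(q)})^{-1}J_n,\qquad g\in\GL_n,
\end{equation*}
where $g^{(q)}$ is obtained by raising the entries to the $q$-th power. Then $F^2$ is the standard Frobenius over $\BF_{q^2}$, and $U_n=\GL_n^F$.

From now on, $G$ is either $\GL_n$ or $\GL_n\times\GL_m$, and $\Gamma=G^F$. Let $B$ be the upper triangular Borel subgroup, which is $F$-stable. Let $W$ be the Weyl group, with longest element $w_0$, so that $F(w)=w_0ww_0$. Let $\CB=G/B$, with base point $o$. We write $\pos(go,g'o)=w$ if $g^{-1}g'\in BwB$.

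\begin{definition}
Let $\bw=(w_1,\dots,w_r)\in W^r$ with $r\geq1$.
\begin{enumerate}
\item Let $O(\bw)$ be the variety of chains $(x_0,\dots,x_r)\in\CB^{r+1}$ with $\pos(x_{i-1},x_i)=w_i$ for all $i$.
\item Let $X(\bw)\subset O(\bw)$ be the $\Gamma$-stable subvariety on which $x_r=F(x_0)$.
\item Let $G(\bw)=\prod_iBw_iB$. For $y=(y_1,\dots,y_r)\in G(\bw)$, put $\pi(y)=y_1\cdots y_r$.
\item For $G=\GL_n\times\GL_m$, let $V=k^n\otimes k^m$. Define $\varphi:V\to V^*$ in the standard dual bases by $\varphi(z)=(J_n\otimes J_m)z^{(q)}$, so that $\varphi(gz)=F(g)\varphi(z)$. Put
\begin{equation*}
Y_{n,m}=\{z\in\BP(V)\mid\langle z,\varphi(z)\rangle=0\}.
\end{equation*}
\end{enumerate}
\end{definition}

The variety $Y_{n,m}$ is $\Gamma$-stable. It is isomorphic to $Y_{nm}$, because nondegenerate hermitian spaces of the same dimension over $\BF_{q^2}$ are isometric.

Inserting entries $1$ into $\bw$ does not change $X(\bw)$, and we identify the empty sequence with $(1)$. Thus a product of a variety $X(\bw)$ for $\GL_n$ and one for $\GL_m$ is a variety $X(\bw)$ for $\GL_n\times\GL_m$. The variety $\oX(\bs)$ is stratified by the $X(\bw)$ with $w_i\in\{1,s_i\}$.

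An irreducible representation of $\Gamma$ is \emph{unipotent} if it occurs in $H^i_c(X(w))$ for some $w\in W$ and some $i$ (\cite[Sections 6 and 7]{DL}). By \cite{LS}, the number of unipotent representations of $U_n$ is the number of partitions of $n$. The next lemma is well known.

\begin{lemma}\label{unipotent}
An irreducible representation $\rho$ of $\Gamma$ is unipotent if and only if it occurs in $H^*(\oX(\bs))$ for some $\bs$.
\end{lemma}
\begin{proof}
The map $x_0:\oX(\bs)\to\CB$ is the base change, along $x\mapsto(x,F(x))$, of a proper $G$-equivariant morphism to $\CB\times\CB$. The stabilizers in $G$ of points of $\CB\times\CB$ are connected. So on each $X(w)$ the higher direct images are constant sheaves, with trivial $\Gamma$-action. By the Leray spectral sequence, all constituents of $H^*(\oX(\bs))$ are unipotent.

Conversely, let $\rho$ be unipotent. We have $X(w)\simeq X(\bs)$ for a reduced expression $\bs$ of $w$. Hence there is a shortest sequence $\bs$ of simple reflections such that $\rho$ occurs in $H_c^*(X(\bs))$. It does not occur in the other strata of $\oX(\bs)$, so it occurs in $H^*(\oX(\bs))$.
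\end{proof}

\subsection{Mixed Tate quotients}
The goal of this subsection is the following result.

\begin{proposition}\label{quotient}
Let $X$ be a variety $\oX(\bs)$ for $U_n$, and let $X'$ be one for $U_m$. Then:
\begin{enumerate}
\item $M(X\times X'\times Y_{n,m})^{U_n\times U_m}\in\CT$.
\item $M(X\times X)^{U_n}\in\CT$, where $U_n$ acts diagonally.
\end{enumerate}
\end{proposition}

The proof comes after two lemmas. We call a $G$-variety $P$ \emph{admissible} if $B$ has finitely many orbits on $P$, and all scheme-theoretic stabilizers in $B$ are smooth and connected. These stabilizers are solvable, so Lemma \ref{torsor} applies to every torsor that appears below. We use it without further mention.

\begin{lemma}\label{transporter}
Let $P$ be admissible. For all $\bw$ and all $z,z'\in P$, the variety
\begin{equation*}
N(\bw;z,z')=\{y\in G(\bw)\mid\pi(y)z'=z\}
\end{equation*}
is mixed Tate.
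\end{lemma}
\begin{proof}
Suppose first that $r\geq2$. Stratify $N(\bw;z,z')$ by the $B$-orbit $Bz''$ that contains $y_rz'$. The pairs $(y,b)$ with $b\in B$ and $by_rz'=z''$ form a $B_{z''}$-torsor over the stratum. The map
\begin{equation*}
(y,b)\longmapsto\big((y_1,\dots,y_{r-2},y_{r-1}b^{-1}),\ by_r,\ b\big)
\end{equation*}
identifies this torsor with
\begin{equation*}
N((w_1,\dots,w_{r-1});z,z'')\times N(w_r;z'',z')\times B.
\end{equation*}
So the lemma holds for $\bw$ if it holds for each $w_i$.

If $\bs$ is a reduced expression of $w$ of length $l\geq1$, then $\pi:G(\bs)\to BwB$ is a $B^{l-1}$-torsor. We are therefore reduced to a single element $w$ of length at most $1$. In this case, $y\mapsto yo$ makes $N(w;z,z')$ a $B_{z'}$-torsor over
\begin{equation*}
\{yo\in BwB/B\mid y^{-1}z\in Bz'\}.
\end{equation*}
This is a locally closed subset of a point or of an affine line, so it is mixed Tate.
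\end{proof}

\begin{lemma}\label{lang}
Let $P,P',R$ be $G$-varieties, with $P$ admissible. Let $(\alpha,\beta):R\to P\times P'$ be $G$-equivariant, and let $\varphi:P\to P'$ be a morphism with $\varphi(gz)=F(g)\varphi(z)$. Assume that for all $z\in P$ and $\xi\in P'$, the variety
\begin{equation*}
K(z,\xi)=\{(b,u)\in B\times R\mid\alpha(u)=z,\ \beta(u)=b\xi\}
\end{equation*}
is mixed Tate. Put $Y=\{u\in R\mid\beta(u)=\varphi(\alpha(u))\}$. Then $M^c(X(\bw)\times Y)^\Gamma\in\CT$ for all $\bw$.
\end{lemma}
\begin{proof}
Stratify $X(\bw)\times Y$ by the $G$-orbit of $(x_0,\alpha(u))\in\CB\times P$. There are finitely many strata, and they are $\Gamma$-stable. Let $Z$ be the stratum attached to the orbit of $(o,z)$. Put $\xi=\varphi(z)$ and
\begin{align*}
D&=\{(y,u)\in G(\bw)\times R\mid\alpha(u)=z,\ \beta(u)=\pi(y)\xi\},\\
\widetilde Z&=\{(g,y,u)\in G\times D\mid g^{-1}F(g)=\pi(y)\}.
\end{align*}
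For a point of $\widetilde Z$, put $g_i=gy_1\cdots y_i$, so that $g_0=g$ and $g_r=F(g)$. We have $\beta(gu)=F(g)\varphi(z)=\varphi(\alpha(gu))$. Hence there is a morphism
\begin{equation*}
\widetilde Z\longrightarrow Z,\qquad(g,y,u)\longmapsto\big((g_0o,\dots,g_ro),\ gu\big).
\end{equation*}
Through the coordinates $g_0,\dots,g_{r-1}$, it is a base change of $G^r\to G/B_z\times\CB^{r-1}$. So it is a torsor under $B_z\times B^{r-1}$. It is $\Gamma$-equivariant when $\Gamma$ acts on $g$ by left multiplication. By Lang's theorem, $\widetilde Z/\Gamma=D$. It therefore suffices to show that $D$ is mixed Tate.

Stratify $D$ by the $B$-orbit $Bz'$ that contains $\pi(y)^{-1}z$. The triples $(y,u,b)$ with $b\in B$ and $b\pi(y)^{-1}z=z'$ form a $B_{z'}$-torsor over the stratum. The map
\begin{equation*}
(y,u,b)\longmapsto\big((y_1,\dots,y_{r-1},y_rb^{-1}),\ (b,\,b\pi(y)^{-1}u)\big)
\end{equation*}
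identifies this torsor with $N(\bw;z,z')\times K(z',\xi)$. This product is mixed Tate, by Lemma \ref{transporter} and the assumption.
\end{proof}

\begin{proof}[Proof of Proposition \ref{quotient}]
We may replace $X$ and $X'$ by their strata.

(1) We apply Lemma \ref{lang} to $G=\GL_n\times\GL_m$, $P=\BP(V)$, $P'=\BP(V^*)$, and the incidence variety $R=\{\langle z,\xi\rangle=0\}$. Then $Y=Y_{n,m}$.

View $z\in V$ as an $n\times m$ matrix, so that $(b_1,b_2)z=b_1z\,{}^tb_2$. By Gaussian elimination, each $B$-orbit in $V$ or $V^*$ contains a matrix with entries $0$ and $1$, with at most one $1$ in each row and column. So there are finitely many orbits. In the coordinates $(b_1,{}^tb_2^{-1})$, the stabilizer of the vector $z$ is an open subscheme of the vector space of pairs of triangular matrices $(a_1,a_2)$ with $a_1z=za_2$. It is therefore smooth and connected. The stabilizer of the line through $z$ is its product with the scalars of $\GL_n$. Hence $P$ is admissible.

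After inverting $b$, we have $K(z,\xi)\simeq\{b\in B\mid\langle bz,\xi\rangle=0\}$. Up to isomorphism, this depends only on the $B$-orbits of $z$ and $\xi$. So we may take
\begin{equation*}
z=\sum_ae_{i_a}\otimes e_{j_a},\qquad\xi=\sum_ce^*_{h_c}\otimes e^*_{l_c},
\end{equation*}
where each of the four families of indices has distinct members. Then
\begin{equation*}
\langle bz,\xi\rangle=\sum_{a,c}(b_1)_{h_ci_a}(b_2)_{l_cj_a},
\end{equation*}
and no matrix entry occurs in two terms. Stratify $K(z,\xi)$ according to which entries of $b$ vanish. Each nonempty stratum is a torus, or the product of a torus with $\{v\in\BG_m^d\mid v_1+\dots+v_d=0\}$. The last variety is the complement of a hyperplane arrangement in a vector space. Hence $K(z,\xi)$ is mixed Tate.

(2) We apply Lemma \ref{lang} to $G=\GL_n$, $P=P'=\CB$, $\varphi=F$ and $R=O(\bw')$, where $\alpha$ and $\beta$ are the two ends of a chain. Then $Y=X(\bw')$, and $\CB$ is admissible by the Bruhat decomposition. Write $z=go$ and $v=\pos(\xi,o)$. Then $K(z,\xi)$ is a $B_\xi$-torsor over the variety of chains of type $(\bw',v)$ from $z$ to $o$. The variety $N((\bw',v);g^{-1}o,o)$ is a torsor under a power of $B$ over the same base. Hence $K(z,\xi)$ is mixed Tate by Lemma \ref{transporter}.
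\end{proof}

\section{Dimension reduction for unipotent representations}

In this section, we relate each unipotent representation of $U_n$ to one of a smaller unitary group. Throughout, $n\geq2$.

\begin{proposition}\label{link}
Let $\rho$ be a unipotent representation of $U_n$. There exist an integer $1\leq m<n$ and a unipotent representation $\rho'$ of $U_m$ such that $\rho\boxtimes\rho'$ occurs in $H^*(Y_{n,m})$.
\end{proposition}

We prove this at the end of the section. By Poincar\'e duality, a representation occurs in $H^*(Y_{n,m})$ if and only if its dual does.

\begin{definition}
Put $Q=q^2$, and let $\sigma$ denote the Frobenius over $\BF_Q$. Let $G=\GL_n\times\GL_m$ with $m\geq1$.
\begin{enumerate}
\item Let $\CK$ be the space of $\overline{\BQ}_\ell$-valued functions on $(\CB\times\BP(V))(\BF_Q)$. Let $\CK^G$ be the subspace of $G(\BF_Q)$-invariant functions.
\item For $w\in W$, define operators on $\CK$ by
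\begin{equation*}
(T_wf)(x,z)=\sum_{\pos(x,x')=w}f(x',z),\qquad(\Phi f)(x,z)=\sum_{\langle z,\varphi(z')\rangle=0}f(F^{-1}(x),z').
\end{equation*}
\item Let $\HH_n$ be the Hecke algebra of $\GL_n(\BF_Q)$. We decompose the space of functions on the flags of $\BF_Q^n$ as $\bigoplus_{\lambda\vdash n}\pi_\lambda\otimes E_\lambda$, in the usual labelling for which $\pi_{(n)}$ is trivial. Let $\chi_\lambda$ be the character of the simple $\HH_n$-module $E_\lambda$.
\item For a partition $\lambda=(\lambda_1,\lambda_2,\dots)$, put $\overline\lambda=(\lambda_2,\lambda_3,\dots)$.
\end{enumerate}
\end{definition}

The operators $T_w$ give an action of $\HH_n\otimes\HH_m$. We have $\Phi g=F(g)\Phi$ for $g\in G(\BF_Q)$, so $\Phi$ preserves $\CK^G$. The maps $F$ and $\varphi$ are bijective on $\BF_Q$-points, and the incidence matrix of points and hyperplanes of $\BP(V)(\BF_Q)$ is nonsingular. Hence $\Phi$ is invertible. Finally,
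\begin{equation*}
\Phi T_w\Phi^{-1}=T_{F(w)}=T_{w_0}T_wT_{w_0}^{-1}.
\end{equation*}
Thus $\Phi_0=T_{w_0}^{-1}\Phi$ is an automorphism of the $\HH_n\otimes\HH_m$-module $\CK^G$.

\begin{lemma}\label{trace}
For $w\in W$, we have
\begin{equation*}
\tr\big(\sigma\mid H_c^*(X(w)\times Y_{n,m})^\Gamma\big)=\tr(T_w\Phi\mid\CK^G).
\end{equation*}
For $G=\GL_n$, we have $\tr(\sigma\mid H_c^*(X(w))^{U_n})=Q^{l(w)}$, where $l(w)$ is the length of $w$.
\end{lemma}
\begin{proof}
Put $Z=X(w)\times Y_{n,m}$ and
\begin{equation*}
Z'=\{(h,x,z)\in G\times\CB\times\BP(V)\mid\pos(x,hF(x))=w,\ \langle z,h\varphi(z)\rangle=0\}.
\end{equation*}
By Lang's theorem, the map $(g,x,z)\mapsto(gF(g)^{-1},gx,gz)$ identifies $(G\times Z)/\Gamma$ with $Z'$ over $\BF_Q$. Since $G$ is connected, $\Gamma$ acts trivially on $H^*_c(G)$. Hence $H_c^*(Z')=H_c^*(G)\otimes H_c^*(Z)^\Gamma$. By the trace formula, the left side of the lemma equals $\#Z'(\BF_Q)/\#G(\BF_Q)$.

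For $h\in G(\BF_Q)$, the diagonal entry of $T_wh\Phi$ at $(x,z)$ is $1$ if $(h,x,z)\in Z'$, and is $0$ otherwise. Averaging over $h$ gives the first formula. The same argument without the variable $z$ gives the second, because the invariant functions are then the constants.
\end{proof}

\begin{lemma}\label{triangular}
There are constants $c(\lambda,\mu)$, for $\lambda\vdash n$ and $\mu\vdash m$, such that
\begin{equation*}
\tr\big((a\otimes a')\Phi_0\mid\CK^G\big)=\sum_{\lambda,\mu}c(\lambda,\mu)\chi_\lambda(a)\chi_\mu(a')\qquad(a\in\HH_n,\ a'\in\HH_m).
\end{equation*}
We have $c(\lambda,\mu)=0$ unless $\overline\lambda\subset\mu$, and $c(\lambda,\mu)\neq0$ if $\overline\lambda=\mu$.
\end{lemma}
\begin{proof}
Take $c(\lambda,\mu)$ to be the trace of $\Phi_0$ on the multiplicity space of $E_\lambda\otimes E_\mu$ in $\CK^G$. The representations $\pi_\lambda$ are self-dual with trivial central character. So the dimension $d(\lambda,\mu)$ of this space is the multiplicity of $\pi_\lambda\boxtimes\pi_\mu$ in the functions on nonzero $n\times m$ matrices over $\BF_Q$.

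The functions on matrices of rank $j$ are parabolically induced from the regular representation of $\GL_j(\BF_Q)$, with $\GL_{n-j}(\BF_Q)$ and $\GL_{m-j}(\BF_Q)$ acting trivially. By Pieri's rule, $d(\lambda,\mu)$ is the number of nonempty partitions $\nu$ such that $\lambda/\nu$ and $\mu/\nu$ are horizontal strips. Every such $\nu$ satisfies $\overline\lambda\subset\nu\subset\mu$, which gives the vanishing.

If $\mu=\overline\lambda$, then $\nu=\mu$ is the unique solution. In this case $c(\lambda,\mu)$ is the trace of an automorphism of a line, so it is nonzero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{link}]
Let $\Sigma$ be the set of unipotent representations of $U_n$ for which the proposition holds. It contains the trivial representation, which occurs in $H^0(Y_{n,1})$. For each unipotent $\rho$, define a linear form $f_\rho$ on $\HH_n$ by
\begin{equation*}
f_\rho(T_wT_{w_0})=\tr\big(\sigma\mid\Hom_{U_n}(\rho,H_c^*(X(w)))\big).
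\end{equation*}
Define $f_{\rho'}$ on $\HH_m$ in the same way. Let $I$ be the span of the $f_\rho$ with $\rho\in\Sigma$. We will show that $\chi_\lambda\in I$ for all $\lambda\vdash n$.

Let $1\leq m<n$. The K\"unneth formula, Lemma \ref{trace} and Lemma \ref{triangular} give an identity of linear forms on $\HH_n\otimes\HH_m$:
\begin{equation*}
\sum_{\lambda,\mu}c(\lambda,\mu)\,\chi_\lambda\otimes\chi_\mu=\sum_{\rho,\rho'}\tr\big(\sigma\mid\Hom_\Gamma((\rho\boxtimes\rho')^\vee,H^*(Y_{n,m}))\big)\,f_\rho\otimes f_{\rho'}.
\end{equation*}
Here $\rho$ and $\rho'$ are unipotent, so only terms with $\rho\in\Sigma$ contribute. The $\chi_\mu$ are linearly independent. It follows that
\begin{equation}\label{span}
\sum_{\lambda\vdash n}c(\lambda,\mu)\chi_\lambda\in I\qquad\text{whenever }1\leq|\mu|<n.
\end{equation}

We now prove that $\chi_\kappa\in I$ by induction on $|\overline\kappa|$. If $\kappa=(n)$, then $\chi_\kappa(T_w)=Q^{l(w)}$. By the second formula of Lemma \ref{trace}, $\chi_\kappa$ is a multiple of the form attached to the trivial representation. If $\kappa\neq(n)$, take $\mu=\overline\kappa$ in \eqref{span}. By Lemma \ref{triangular}, the coefficient of $\chi_\kappa$ is nonzero. Every other $\lambda$ that occurs has $\overline\lambda\subsetneq\overline\kappa$, since a partition $\lambda$ of $n$ is determined by $\overline\lambda$. Hence $\chi_\kappa\in I$.

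The $\chi_\lambda$ are linearly independent, so $\#\Sigma$ is at least the number of partitions of $n$. This is the number of all unipotent representations of $U_n$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Motives and the Tate conjecture}\label{subsection5.1}
In this subsection, we prove Theorem \ref{main}. If a finite group $\Gamma$ acts on a smooth projective variety $X$, we write
\begin{equation*}
M(X)=\bigoplus_\rho\rho\otimes M_\rho(X),
\end{equation*}
where $\rho$ runs over the irreducible representations of $\Gamma$ over $\Lambda$. The Chow motive $M_\rho(X)$ has nonzero cohomology exactly when $\rho$ occurs in $H^*(X)$. By Poincar\'e duality, this is also equivalent to the occurrence of $\rho^\vee$.

\begin{proposition}\label{supersingular}
For every $n$ and every variety $X=\oX(\bs)$ for $U_n$, we have $M(X)\in\CS$.
\end{proposition}
\begin{proof}
We use induction on $n$. If $n=1$, then $X$ is a point. Let $n\geq2$, and let $\rho$ be an irreducible representation of $U_n$.

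Suppose that $\rho$ is not unipotent. The Chow motive $M_\rho(X)\otimes M_{\rho^\vee}(X)$ is a direct summand of $M(X\times X)^{U_n}$, so it lies in $\CT$ by Proposition \ref{quotient} (2). It has no cohomology by Lemma \ref{unipotent}, so it is zero by Lemma \ref{pure} (3). Up to a power of $\BL$, the motive $M_{\rho^\vee}(X)$ is the dual of $M_\rho(X)$. Therefore $\End(M_\rho(X))=0$, and $M_\rho(X)=0$.

Suppose that $\rho$ is unipotent. Choose $m<n$ and $\rho'$ as in Proposition \ref{link}. By Lemma \ref{unipotent}, there is a variety $X'=\oX(\bs')$ for $U_m$ whose cohomology contains $\rho'$. Put
\begin{equation*}
M'=M_{\rho'}(X')\otimes M_{(\rho\boxtimes\rho')^\vee}(Y_{n,m}).
\end{equation*}
This Chow motive has nonzero cohomology. It lies in $\CS$, by the inductive hypothesis and Lemma \ref{hermitian}. By Lemma \ref{pure} (3), it has a direct summand $\BE^{\otimes a}$. On the other hand, $M_\rho(X)\otimes M'$ is a direct summand of
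\begin{equation*}
M(X\times X'\times Y_{n,m})^{U_n\times U_m},
\end{equation*}
which lies in $\CT$ by Proposition \ref{quotient} (1). So $M_\rho(X)\otimes\BE^{\otimes a}\in\CT$. As $\BE$ is invertible, $M_\rho(X)\in\CS$.
\end{proof}

\begin{lemma}\label{cover}
A closed unitary Deligne--Lusztig variety $Z\subset G/H$ is the union of the images of finitely many $\oX(\bs)$ under the maps $\oX(\bs)\xrightarrow{x_0}\CB\to G/H$.
\end{lemma}
\begin{proof}
We may assume that $B\subset H$. The preimage of $R$ in $\CB\times\CB$ is a closed union of $G$-orbits. Let $w$ be the relative position of one of them, with reduced expression $\bs$. The image of $\oX(\bs)$ in $\CB$ is $\bigcup_{v\leq w}X(v)$. These images cover the preimage of $Z$ and are contained in it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{cover}, $Z$ is the surjective image of a finite disjoint union of products of varieties $\oX(\bs)$. Since $Z$ is smooth and projective, $M(Z)$ is a direct summand of the motive of this union. By Proposition \ref{supersingular} and Lemma \ref{pure}, $M(Z)$ is a direct summand of a finite sum $M'$ of motives $\BL^i$ and $M_1(E)\otimes\BL^i$. So far the coefficients are in $\Lambda$.

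We can therefore write $\mathrm{id}_{M(Z)}=\sum_jc_j\beta_j\alpha_j$, where $c_j\in\Lambda$ and the morphisms $\alpha_j:M(Z)\to M'$ and $\beta_j:M'\to M(Z)$ have rational coefficients. Apply a $\BQ$-linear map $\Lambda\to\BQ$ that sends $1$ to $1$. This shows that, with rational coefficients, $M(Z)$ is a direct summand of a sum of copies of $M'$. The rational motives $\BL^i$ and $M_1(E)\otimes\BL^i$ have division algebras of endomorphisms, and there are no nonzero morphisms between distinct ones. So $M(Z)$ is a direct sum of these motives. Cohomology determines the multiplicities, and we obtain (1).

The motives $M_1(E)\otimes\BL^i$ have no rational Chow groups over $k$ and no even cohomology. So (1) implies that the cycle class maps are bijective. Taking Galois invariants gives the Tate conjecture for any model over a finite field. Poincar\'e duality gives the statement on numerical equivalence.
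\end{proof}

\subsection{Cycles of dimension one}\label{subsection5.2}
In this subsection, we prove Theorem \ref{curves}. Let $\bs=(s_1,\dots,s_r)$ with $r\geq1$. The complement of $X(\bs)$ in $\oX(\bs)$ is the union of the smooth divisors $D_i=\{x_{i-1}=x_i\}$, and $D_i$ is the variety attached to $\bs$ with $s_i$ omitted. In particular, the curves $\oX(s_i)$ lie in $\oX(\bs)$.

\begin{proposition}\label{generators}
The space $H^{2r-2}(\oX(\bs))$ is spanned by the classes of the components of the curves $\oX(s_i)$.
\end{proposition}
\begin{proof}
This is clear for $r=1$. For $r=2$, write $\bs=(s,t)$. There are three cases.

(Case 1) Suppose that $t=s$. Through $x_0$, each component of $\oX(s,s)$ is a $\BP^1$-bundle over a component of $\oX(s)$, so its $H^2$ has dimension $2$. The boundary consists of the sections $x_1=x_0$ and $x_1=F(x_0)$. Let $\CL$ be the anticanonical bundle of $\CB$, so that $F^*\CL\simeq\CL^q$. The degrees of $(x_0^*\CL,x_1^*\CL)$ on the two sections are $(d,d)$ and $(d,qd)$, with $d>0$. Hence their classes are independent.

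(Case 2) Suppose that $t=F(s)$. The map $(x_0,x_1,x_2)\mapsto(x_1,x_2,F(x_1))$ is a universal homeomorphism $\oX(s,t)\to\oX(t,t)$ that respects the boundaries. So Case 1 applies.

(Case 3) Suppose that $s$ and $t$ lie in different $F$-orbits. Let $L$ be the standard Levi subgroup with simple reflections $s,t,F(s),F(t)$. Then $X(s,t)$ is a disjoint union of copies of a Coxeter variety $X_L$ of $L$. The group $L^F$ has type ${}^2A_3$ or ${}^2A_4$, or it has a factor of untwisted type $A_1$ or $A_2$. So it has no cuspidal unipotent representation (\cite{Lu2}).

Consider a maximal $F$-stable standard parabolic subgroup of $L$, with Levi subgroup $L'$ and unipotent radical $U$. By \cite[Section 2]{Lu1}, there is an isomorphism
\begin{equation*}
H_c^*(X_L)^{U^F}\simeq H_c^*(X_{L'}\times\BG_m)
\end{equation*}
that preserves weights, where $X_{L'}$ is the Coxeter curve of $L'$. In degree $2$, the right side has weights at most $1$. So the weight $2$ part of $H_c^2(X_L)$ is cuspidal and unipotent, and hence zero. It follows that $H^2(\oX(\bs))\to H^2(D_1\cup D_2)$ is injective. By Poincar\'e duality, the components of $D_1$ and $D_2$ span $H^2(\oX(\bs))$.

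Now let $r\geq3$. For a character $\chi$ of the diagonal torus, let $\CL_\chi$ be the associated line bundle on $\CB$. On $X(\bs)$, we have
\begin{equation*}
x_i^*\CL_\chi\simeq x_{i-1}^*\CL_{s_i\chi},\qquad x_r^*\CL_\chi\simeq x_0^*\CL_{\chi\circ F}
\end{equation*}
(cf.\ \cite[Section 9]{DL}). So $x_0^*\CL_{\chi\circ F-s_1\cdots s_r\chi}$ is trivial there. The map $\chi\mapsto\chi\circ F$ is $q$ times an isometry, so $\chi\mapsto\chi\circ F-s_1\cdots s_r\chi$ has finite cokernel. Hence all the bundles $x_i^*\CL_\chi$ have finite order on $X(\bs)$.

It follows that some ample class $\eta$ on $\oX(\bs)$ is an integral combination of components of the $D_i$. By the hard Lefschetz theorem, $H^{2r-2}=\eta^{r-2}H^2$. Since $r\geq3$, this space is spanned by the Gysin images of the spaces $H^{2r-4}(D_i)$. We conclude by induction on $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
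By Proposition \ref{generators} and Theorem \ref{main} (2), the components of the curves $\oX(s_i)$ span $\CH_1(\oX(\bs))\otimes\BQ$. A proper surjective morphism induces a surjection on rational Chow groups. The theorem now follows from Lemma \ref{cover}.
\end{proof}

\end{document}
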